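\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proofof}[1]{\noindent{\it Proof of #1.}}{\hfill$\square$\\\mbox{}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\td}{topdeg}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Lower bounds on the Noether number\\ from arbitrary subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Noether number of a finite group $G$ is known to exceed that of every proper subgroup $H$, and for normal $H$ the excess is at least $\beta(G/H)-1$. We extend the Noether number to coset spaces and prove the latter bound for all subgroups. In particular, the excess is at least two unless $G$ is doubly transitive on $G/H$. Two infinite families of non-normal subgroups attain the bound. In one of them the excess is one while the index tends to infinity.
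\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group and $\F$ a field in which $|G|$ is invertible. All representations are finite dimensional. For an $\F G$-module $W$, let $S(W)$ be its symmetric algebra, $S(W)^G$ the algebra of invariants, and $S(W)^G_+$ the span of the homogeneous invariants of positive degree. The least $d$ such that $S(W)^G$ is generated in degrees at most $d$ is denoted by $\beta(G,W)$, and the {\it Noether number} of $G$ is $\beta(G)=\sup_W\beta(G,W)$. It satisfies $\beta(G)\le |G|$, with equality for cyclic $G$ (see \cite{noether}, \cite{fleischmann}, \cite{fogarty}, \cite{schmid}). For exact values see for instance \cite{CzD:2}, \cite{CzDSz}. Schmid \cite{schmid} showed that $\beta(G)\ge\beta(H)$ for subgroups $H$. The best general lower bounds of this kind known to us are the following ones from \cite{CzD:4}:

\begin{theorem}\label{thm:old} {\rm [Cziszter--Domokos]}
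If $H$ is a proper subgroup of $G$, then $\beta(G)\ge\beta(H)+1$. If $N$ is a normal subgroup of $G$, then $\beta(G)\ge\beta(N)+\beta(G/N)-1$.
\end{theorem}

Our aim is to remove the normality assumption from the second inequality. To give it a meaning we use the description of $\beta(G)$ by coinvariants from \cite[Lemma 3.1 and Corollary 3.2]{CzD:3}. Here $\td$ is the largest degree of a non-zero homogeneous component.

\begin{lemma}\label{lemma:b+1}
We have $\beta(G)=1+\sup_W\td\big(S(W)/S(W)^G_+S(W)\big)$.
\end{lemma}

For a subgroup $H$ of $G$, let $I_H(W)$ be the ideal of $S(W)$ generated by the elements $h\cdot w-w$ with $h\in H$, $w\in W$. Thus $S(W)/I_H(W)$ is the coordinate ring of the space of $H$-fixed points in $W^*$. We put
\[S(W)_{G/H}=S(W)/\big(S(W)^G_+S(W)+I_H(W)\big),\qquad b(G/H,W)=\td\big(S(W)_{G/H}\big),\]
and define the {\it Noether number of the coset space} $G/H$ as
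\[\beta(G/H)=1+\sup_W b(G/H,W).\]
If $N\le H$ is normal in $G$, then $S(W)/I_N(W)\cong S(W^N)$ as $G$-algebras, and invariants map onto invariants. Hence $\beta(G/H)$ depends only on the permutation group induced by $G$ on $G/H$. By Lemma~\ref{lemma:b+1}, for normal $H$ it is the usual Noether number of the factor group.

\begin{theorem}\label{thm:main}
For every subgroup $H$ of $G$ we have
\begin{equation}\label{eq:main}
\beta(G)\ge\beta(H)+\beta(G/H)-1 .
\end{equation}
If $H\ne G$, then $\beta(G/H)\ge2$, and moreover:
\begin{enumerate}
\item[(i)] $\beta(G)\ge\beta(H)+2$ unless $G$ acts doubly transitively on $G/H$;
\item[(ii)] denoting by $N$ the kernel of this action,
\[\beta(G)\ge\beta(H)+\left\lfloor\frac{\log|G:N|}{\log(|H:N|+1)}\right\rfloor .\]
\end{enumerate}
\end{theorem}

Both inequalities of Theorem~\ref{thm:old} are contained in Theorem~\ref{thm:main}. For a maximal non-normal subgroup Theorem~\ref{thm:old} gives an excess of one, whereas \eqref{eq:main} can give an arbitrarily large excess:

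\begin{example}\label{ex:intro}
The following cases of \eqref{eq:main} are verified in Section~\ref{sec:estimates}.
\begin{enumerate}
\item If $\F=\C$ and $1\le j\le n/2$, then $\beta(S_n)\ge\beta(S_j\times S_{n-j})+\lfloor\log_2j\rfloor+1$.
\item If $\F$ is algebraically closed and $G$ acts on $G/H$ as the dihedral group on the vertices of an $r$-gon, then $\beta(G)\ge\beta(H)+\lfloor\log_2r\rfloor$.
\end{enumerate}
\end{example}

When $H$ is joined to $G$ by a subnormal series with cyclic factors, Theorem~\ref{thm:old} yields $\beta(G)\ge\beta(H)+\log_2|G:H|$. One might hope that this holds for all subgroups. Our second main result shows that no lower bound for the excess can tend to infinity with the index, and that the exception in Theorem~\ref{thm:main}~(i) does occur for arbitrarily large index.

\begin{theorem}\label{thm:sharp}
Let $\F=\C$. Equality holds in \eqref{eq:main} in the following cases, where $n$ is any prime that is sufficiently large in terms of $P$.
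\begin{enumerate}
\item[(i)] Let $p\ge47$ be a prime, $P=PSL_2(p)$, $B$ a Borel subgroup of $P$, and $z=(p^2-1)/2$. For $G=C_{nz}\times P$ and $H=C_{nz}\times B$ we have $|G:H|=p+1$ and
\[\beta(G)=nzp+\frac{p-1}2=\beta(H)+1.\]
\item[(ii)] Let $f\ge23$ be a prime, $q=2^f$, and let $P=SL_2(q)\rtimes C_f$ be the extension by field automorphisms. Let $U\le SL_2(q)$ be cyclic of order $q+1$, and $z=|P:U|$. For $G=C_{nz}\times P$ and $H=C_{nz}\times U$ we have
\[\beta(G)-\beta(H)=\beta(G/H)-1\ge2f+1.\]
\end{enumerate}
\end{theorem}

In case (ii), Theorem~\ref{thm:old} applied along any chain of subgroups from $H$ to $G$ gives an excess of at most $2f$ (Remark~\ref{rem:chain}). So here \eqref{eq:main} is exact and the earlier bounds are not. We do not know whether every transitive permutation group is induced by some pair $(G,H)$ attaining equality in \eqref{eq:main}.

Inequality \eqref{eq:main} comes from the following statement on representations:

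\begin{theorem}\label{thm:modules}
Let $K\le H\le G$, let $V'$ be an $\F G$-module and $V$ an $\F H$-module. Then
\[b(G/K,V'\oplus\Ind_H^GV)\ge b(G/H,V')+b(H/K,V).\]
Consequently
\begin{equation}\label{eq:three}
\beta(G/K)\ge\beta(G/H)+\beta(H/K)-1 .
\end{equation}
\end{theorem}

Section~\ref{sec:coset} contains the proof of Theorem~\ref{thm:modules}. In Section~\ref{sec:estimates} we estimate $\beta(G/H)$ and finish the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} requires exact upper bounds. A criterion providing these is established in Section~\ref{sec:cyclic} and applied in Section~\ref{sec:psl}. Section~\ref{sec:kth} treats the $k$th Noether number.

\section{Lower bound in terms of coset spaces}\label{sec:coset}

Keep the notation of Theorem~\ref{thm:modules} and put $W=V'\oplus\Ind_H^GV$. Let
\[A'=S(V')/I_H(V'),\qquad A=S(V)/I_K(V),\]
and let $\mathfrak a'$ and $\mathfrak a$ be the ideals of $A'\otimes A$ generated by the images of $S(V')^G_+$ and $S(V)^H_+$, respectively.

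\begin{lemma}\label{lemma:phi}
There is a surjection of graded algebras $\varphi:S(W)\to A'\otimes A$ such that $\varphi(I_K(W))=0$ and $\varphi(S(W)^G_+)\subseteq\mathfrak a'+\mathfrak a$.
\end{lemma}

\begin{proof}
The projection $\pi:\Ind_H^GV\to V$ along the other translates of $V$ is $H$-equivariant. Together with the quotient map $S(V')\to A'$ it induces an $H$-equivariant surjection
\[\varphi_0:S(W)=S(V')\otimes S(\Ind_H^GV)\to A'\otimes S(V),\]
where $H$ acts trivially on $A'$. Let $\varphi$ be $\varphi_0$ followed by the quotient map onto $A'\otimes A$. For $g\in K$ and $w=(v',x)\in W$ we have $\varphi_0(g\cdot w-w)=1\otimes(g\cdot\pi(x)-\pi(x))$, so $\varphi(I_K(W))=0$. Next,
\[S(W)^G_+=S(V')^G_+\oplus\big(S(V')\otimes S(\Ind_H^GV)_+\big)^G .\]
The first summand is mapped into $\mathfrak a'$. The second is mapped by $\varphi_0$ into $(A'\otimes S(V)_+)^H=A'\otimes S(V)^H_+$, hence by $\varphi$ into $\mathfrak a$.
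\end{proof}

\begin{proofof}{Theorem~\ref{thm:modules}}
By Lemma~\ref{lemma:phi}, $S(W)_{G/K}$ maps onto
\[(A'\otimes A)/(\mathfrak a'+\mathfrak a)=S(V')_{G/H}\otimes S(V)_{H/K}.\]
Comparing top degrees gives the first inequality. Taking suprema over $V'$ and $V$ gives \eqref{eq:three}.
\end{proofof}

\begin{remark}
The projection $\pi$ goes back to \cite{schmid}. The module $W$ and the use of a surjection onto a tensor product are taken from \cite[Section 3]{CzD:4}, which treats the case where $K=1$ and $H$ is normal. The new ingredient is the passage from $S(V')$ to $A'$. It removes the $H$-invariants that pair non-trivial constituents of $S(V')$ and $S(V)$.
\end{remark}

\section{Estimates for coset spaces}\label{sec:estimates}

Write $\tau^G=\frac1{|G|}\sum_{g\in G}g$ for the Reynolds operator. Given $G$-modules $Y_1,\dots,Y_k$ and $\Lambda\subseteq[k]=\{1,\dots,k\}$, let $\tau^G_\Lambda$ be the Reynolds operator on $Y_1\otimes\dots\otimes Y_k$ for the action that is diagonal on the factors indexed by $\Lambda$ and trivial on the others.

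\begin{lemma}\label{lemma:tensor}
Let $k\ge1$. Then $\beta(G/H)>k$ if and only if there are $\F G$-modules $Y_1,\dots,Y_k$ and a non-zero $w\in Y_1^H\otimes\dots\otimes Y_k^H$ such that $\tau^G_\Lambda w=0$ for all non-empty $\Lambda\subseteq[k]$.
\end{lemma}

\begin{proof}
Given $w$, put $W=\bigoplus_iY_i^*$. The ideal defining $S(W)_{G/H}$ is multigraded. Its component in $Y_1^*\otimes\dots\otimes Y_k^*$ is the sum of the images of the operators $\tau^G_\Lambda$ ($\Lambda\neq\emptyset$) and $1-\tau^H_{\{i\}}$. The linear form $w$ vanishes on these images, so $b(G/H,W)\ge k$.

Conversely, if $b(G/H,W)\ge k$, then the degree $k$ component of $S(W)_{G/H}$ is non-zero. Pull back a non-zero linear form on it to $W^{\otimes k}$. This gives a suitable $w$, with all $Y_i=W^*$.
\end{proof}

In the lemma one may take the $Y_i$ to be irreducible and non-trivial, by passing to a non-zero component of $w$.

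\begin{proposition}\label{prop:estimates}
Let $H$ be a proper subgroup of $G$.
\begin{enumerate}
\item[(i)] We have $\beta(G/H)\ge2$, with equality if and only if $G$ is doubly transitive on $G/H$.
\item[(ii)] If $(|H|+1)^k\le|G|$, then $\beta(G/H)>k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $n=|G:H|$.

(i) Let $r\ge2$ be the number of double cosets of $H$, and write the permutation module on $G/H$ as $\F\oplus Y$. Then $Y^G=0$ and $\dim Y^H=\dim(Y\otimes Y)^G=r-1$. Lemma~\ref{lemma:tensor} with $k=1$ gives $\beta(G/H)\ge2$. If $r\ge3$, then $(r-1)^2>r-1$, so $\tau^G:Y^H\otimes Y^H\to(Y\otimes Y)^G$ has a non-zero kernel. Hence $\beta(G/H)\ge3$.

Now let $r=2$, so that $n-1$ divides $|H|$. Take $s\notin H$ and put $\sigma=\tau^Hs\tau^H$. Then $n\tau^G=\tau^H+(n-1)\sigma$. If $Y_i^G=0$, it follows that $\sigma$ acts on $Y_i^H$ as the scalar $-1/(n-1)$. For $w\in Y_1^H\otimes Y_2^H$ we get
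\[(\tau^H\otimes\tau^H)\,\tau^G_{\{1,2\}}w=\frac1n\big(w+(n-1)(\sigma\otimes\sigma)w\big)=\frac{w}{n-1}.\]
So no $w$ as in Lemma~\ref{lemma:tensor} exists for $k=2$.

(ii) Let each $Y_i$ be the regular representation, so $\bigotimes_iY_i^H$ has dimension $n^k$. For $|\Lambda|=j\ge1$, the operator $\tau_\Lambda^G$ maps this space into $(\bigotimes_{i\in\Lambda}Y_i)^G\otimes\bigotimes_{i\notin\Lambda}Y_i^H$, which has dimension $|G|^{j-1}n^{k-j}=n^k|H|^j/|G|$. These dimensions add up to $n^k((|H|+1)^k-1)/|G|<n^k$. Hence the operators have a common non-zero kernel.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
Inequality \eqref{eq:main} is the case $K=1$ of \eqref{eq:three}. The other assertions follow from Proposition~\ref{prop:estimates}, with part (ii) applied to $H/N\le G/N$.
\end{proofof}

\begin{example}
Let $\F=\C$, $G=S_n$ and $H=S_j\times S_{n-j}$ with $1\le j\le n/2$. For $0\le i\le\log_2j$, let $Y_i$ be the irreducible module labelled by $(n-2^i,2^i)$. By Young's rule $Y_i^H\ne0$, and $Y_i$ occurs in the permutation module on $2^i$-subsets. A tensor product of distinct $Y_\nu$ with $\nu<i$ therefore embeds in a permutation module whose point stabilizers contain a conjugate of $S_{n-2^i+1}$. Such a module does not contain $Y_i\cong Y_i^*$. So no non-empty tensor product of distinct $Y_i$ has a non-zero invariant, and $\beta(G/H)\ge\lfloor\log_2j\rfloor+2$ by Lemma~\ref{lemma:tensor}.
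\end{example}

\begin{example}
Let $G=A\rtimes H$ with $A$ abelian, and let $\F$ be algebraically closed. The irreducible modules with a non-zero $H$-fixed vector correspond to the $H$-orbits in the character group $\widehat A$. Each has a basis of $A$-eigenvectors, indexed by the orbit and permuted by $H$, whose sum spans the $H$-fixed vectors. On $H$-fixed tensors $\tau^G$ agrees with $\tau^A$. By Lemma~\ref{lemma:tensor}, $\beta(G/H)$ is thus the least $k$ such that for any $\chi_1,\dots,\chi_k\in\widehat A$ there are $\Lambda\ne\emptyset$ and $h_i\in H$ with $\prod_{i\in\Lambda}h_i\cdot\chi_i=1$. This is a weighted Davenport constant. For the dihedral group of degree $r$ it equals $\lfloor\log_2r\rfloor+1$, see \cite{ACFKP}.
\end{example}

\section{Direct products with a large cyclic group}\label{sec:cyclic}

In this section and the next one $\F=\C$, and representations carry invariant Hermitian inner products.

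\begin{theorem}\label{thm:criterion}
Let $P$ be a finite group with subgroups $U\le P_0\triangleleft P$, and put $z=|P:U|$. Assume the following.
\begin{enumerate}
\item[(a)] $U$ is cyclic, equal to its centralizer in $P$, and of order prime to $z$. All cyclic subgroups of $P$ of order $|U|$ are conjugate.
\item[(b)] There is a $\theta>0$ with $|P|\theta^{12}<|U|$ and the following property. Let $U'\ne U$ be conjugate to $U$ in $P$, and let $x,x'$ be eigenvectors of $U,U'$, respectively, in a $P_0$-module without non-zero fixed vectors. Then $|\langle x,x'\rangle|\le\theta\|x\|\|x'\|$.
\item[(c)] $\beta(P/U)\ge\beta(P/P_0)+22$.
\end{enumerate}
Then for all sufficiently large primes $n$,
\[\beta(C_{nz}\times P)=n|P|+\beta(P/U)-1 .\]
\end{theorem}

We shall use three published results. Here $n$ is a prime.
\begin{itemize}
\item Over $\C$, the Noether number is attained on the regular representation \cite{schmid}.
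\item A subset of $\Z/n\Z$ with no non-empty zero-sum subset has $O(\sqrt n)$ elements \cite{EH}.
\item A sequence over $\Z/n\Z$ of length $j\ge(n+1)/2$ with no non-empty zero-sum subsequence has a term of multiplicity at least $2j-n+1$ \cite{BEN}.
\end{itemize}

Put $e=|P|$, $\Gamma=C_z\times P$ and $K=C_z\times U$. Then $K$ is cyclic of order $e$, and the exponent of $\Gamma$ divides $e$. Note that $U\ne1$ by (a) and (c). Let $X$ be the regular representation of $\Gamma$, and let $A=S(X)$, regarded as the algebra of polynomial functions on $X^*$.

\begin{lemma}\label{lemma:descent}
There is an integer $c\ge e$ such that for all $j\ge c$ and all $\Gamma$-modules $Y$,
\[A_j=A_e^\Gamma A_{j-e}\qquad\text{and}\qquad(A_j\otimes Y)^\Gamma=A_e^\Gamma\,(A_{j-e}\otimes Y)^\Gamma .\]
\end{lemma}

\begin{proof}
Let $0\ne v\in X^*$. Choose an eigenspace of $C_z$ in $X$ on which $v$ does not vanish. It is $P$-stable, so it contains an $x$ with $v(g\cdot x)\ne0$ for all $g\in P$. Then $\prod_{g\in P}g\cdot x$ lies in $A_e^\Gamma$ and does not vanish at $v$. The Nullstellensatz now gives the first equality for all large $j$. The second follows by applying $\tau^\Gamma$.
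\end{proof}

The next lemma replaces a symmetric tensor of high degree by a power of a single vector. Let $Y=Y_1\otimes\dots\otimes Y_k$. On $A_t\otimes Y$ and on $(X^*)^{\otimes t}\otimes Y^*$, the operator $\tau^\Gamma_\Lambda$ is formed with $\Gamma$ acting on the factor $A_t$ or $(X^*)^{\otimes t}$, as well as on the factors indexed by $\Lambda\subseteq[k]$. Let $E(t,\Lambda)$ be the $A$-submodule of $A\otimes Y$ generated by $\tau^\Gamma_\Lambda(A_t\otimes Y)$.

\begin{lemma}\label{lemma:point}
There is an integer $\delta\ge1$, depending only on $P$ and $U$, with the following property. Let $k\le\beta(P/U)$, let $Y_1,\dots,Y_k$ be irreducible $\Gamma$-modules, let $d\ge\delta$, and let $\mathcal T$ be a set of pairs $(t,\Lambda)$ with $0\le t\le d-\delta$. If $A_d\otimes Y\not\subseteq\sum_{\mathcal T}E(t,\Lambda)$, then there are non-zero $v\in X^*$ and $y\in Y^*$ such that
\begin{equation}\label{eq:vy}
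\tau^\Gamma_\Lambda(v^{\otimes t}\otimes y)=0\qquad\text{for all }(t,\Lambda)\in\mathcal T.
\end{equation}
\end{lemma}

\begin{proof}
Write $t=\bar t+ie$, where $i\ge0$ is minimal subject to $\bar t<c$. By Lemma~\ref{lemma:descent},
\[E(t,\Lambda)=(A_e^\Gamma)^iE(\bar t,\Lambda)\subseteq E(\bar t,\Lambda).\]
If $d-t\ge c$, then also $A_{d-\bar t}=(A_e^\Gamma)^iA_{d-t}$, so these two submodules agree in degree $d$. Up to isomorphism there are only finitely many possibilities for the graded module
\[Q=(A\otimes Y)\Big/\sum_{\mathcal T}E(\bar t,\Lambda).\]
Choose $\delta\ge c$ larger than the top degree of each finite dimensional one among them.

Under the assumptions of the lemma $Q_d\neq0$, so $Q$ is infinite dimensional, and its support contains a point $v\ne0$. By Nakayama's lemma, evaluation at $v$ maps $\sum_{\mathcal T}E(\bar t,\Lambda)$ into a proper subspace of $Y$. The same then holds for $\sum_{\mathcal T}E(t,\Lambda)$. Any non-zero $y\in Y^*$ vanishing on this subspace satisfies \eqref{eq:vy}.
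\end{proof}

\begin{lemma}\label{lemma:nonzero}
Let $v\in X^*$ be an eigenvector of $K$ with a faithful character. Let $L_0,\dots,L_j$ be $\Gamma$-modules with $L_i^{P_0}=0$ for $i\ge1$, and let
\[u=v^{\otimes t}\otimes y,\qquad y\in L_0\otimes L_1^U\otimes\dots\otimes L_j^U,\]
where $t\ge1$, $j\ge0$ and $t+j\ge12$. If $\tau^Ku\ne0$, then $\tau^\Gamma u\ne0$.
\end{lemma}

\begin{proof}
The vector $\tau^Ku$ has the same form as $u$, so we may assume that $u$ is fixed by $K$ and that $v$ and $y$ are unit vectors. Then $|P|\langle\tau^\Gamma u,u\rangle=\sum_{g\in P}\langle g\cdot u,u\rangle$, and the elements of $U$ contribute $|U|$ to this sum.

If $g\notin U$ normalizes $U$, then by (a) the vectors $g\cdot v$ and $v$ belong to different characters of $U$. Such a $g$ contributes $0$.

Suppose $g$ does not normalize $U$. The vectors $v$ and $g\cdot v$ are orthogonal to all $P_0$-fixed vectors, so $|\langle g\cdot v,v\rangle|\le\theta$ by (b). Again by (b), $\tau^Ug\tau^U$ has norm at most $\theta$ on each $L_i$ with $i\ge1$, so $|\langle g\cdot y,y\rangle|\le\theta^j$. Since $\theta<1$, such a $g$ contributes at most $\theta^{12}$ in absolute value. Hence the sum is at least $|U|-|P|\theta^{12}>0$.
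\end{proof}

\begin{proofof}{Theorem~\ref{thm:criterion}}
Put $G=C_n\times\Gamma$, $M=ne$ and $l=\beta(G)$. The subgroup $C_n\times K$ is cyclic of order $M$, so \eqref{eq:main} gives $l\ge M+\beta(P/U)-1>M$. It remains to prove that $l-M\le\beta(P/U)-1$. Implied constants below are independent of $n$.

The regular representation of $G$ is $W=\bigoplus_{a\in\Z/n\Z}X_a$, where $X_a$ is a copy of $X$ on which $C_n$ acts with weight $a$. Let $R=S(W)$, and let $J$ be the ideal of $R$ generated by the homogeneous $G$-invariants of degrees $1,\dots,l-1$. Some multihomogeneous component $R_{\mathbf d}=\prod_aS(X_a)_{d_a}$ contains an indecomposable invariant of degree $l$. An invariant of degree $l$ in $J$ is decomposable, as one sees by applying $\tau^G$. Therefore
\begin{equation}\label{eq:start}
\sum_ad_a=l,\qquad\sum_aa\,d_a=0\ \text{ in }\Z/n\Z,\qquad R_{\mathbf d}\not\subseteq J.
\end{equation}

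\smallskip\noindent{\it Step 1: one weight dominates.}
Any product of $|\Gamma|$ elements of $R^{C_n}_+$ lies in $R^G_+R$. Indeed, apply Lemma~\ref{lemma:b+1} and the bound $\beta(\Gamma)\le|\Gamma|$ to the $\Gamma$-module they generate. Hence the set $\{a\mid d_a>0\}$ cannot contain $|\Gamma|+1$ disjoint non-empty zero-sum subsets, since then $R_{\mathbf d}\subseteq J$. By \cite{EH} this set has $O(\sqrt n)$ elements.

Using Lemma~\ref{lemma:descent}, write $d_a=i_ae+r_a$ with $i_a\ge0$, $0\le r_a<c$ and $A_{d_a}=(A_e^\Gamma)^{i_a}A_{r_a}$. Let $\Sigma$ be the sequence in which each $a$ occurs $i_a$ times. If $\Sigma$ had a non-empty zero-sum subsequence, it would have one of length at most $n$. Then $R_{\mathbf d}$ would be spanned by multiples of $G$-invariants of positive degree at most $M<l$, contrary to \eqref{eq:start}. So there is no such subsequence, and in particular $|\Sigma|<n$.

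As $M<l=e|\Sigma|+O(\sqrt n)$, we get $|\Sigma|=n-O(\sqrt n)$. By \cite{BEN}, $i_a=n-O(\sqrt n)$ for some $a\ne0$. After relabelling the characters of $C_n$ we may assume that $a=1$. Put $d=d_1$ and $\Delta=|d-M|+\delta$. Then $\Delta=O(\sqrt n)$, and we may assume
\[n>2\Delta+22,\qquad n\ge|\Gamma|.\]
Write $R_{\mathbf d}=S(X_1)_d\,X_{a_1}\cdots X_{a_{l-d}}$. For $I\subseteq[l-d]$ put $a(I)=\sum_{\nu\in I}a_\nu$.

\smallskip\noindent{\it Step 2: passing to an eigenvector.}
Take any disjoint non-empty subsets $I_1,\dots,I_k$ of $[l-d]$, with $k\le\beta(P/U)$. By \eqref{eq:start} there are irreducible $\Gamma$-submodules $Y_i\subseteq\prod_{\nu\in I_i}X_{a_\nu}$ with $S(X_1)_dY_1\cdots Y_k\not\subseteq J$. Let $\mathcal T$ consist of the pairs $(t,\Lambda)\ne(0,\emptyset)$ with
\[0\le t\le d-\delta,\qquad t+\sum_{i\in\Lambda}a(I_i)=0\ \text{ in }\Z/n\Z.\]
Identify $A$ with $S(X_1)$. For $(t,\Lambda)\in\mathcal T$, the multiplication map $A\otimes Y\to R$ sends $E(t,\Lambda)$ into $J$. So Lemma~\ref{lemma:point} provides $v$ and $y$ satisfying \eqref{eq:vy}.

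Let $\Gamma_v$ be the stabilizer of the line $\C v$, and let $\chi$ be its character on this line. The order $o$ of $\chi$ divides $e$. Since $on\ge|\Gamma|$, the $on$-th tensor powers of at most $|\Gamma|$ pairwise non-proportional vectors are linearly independent. Hence $\tau^\Gamma(v^{\otimes on})\ne0$. If $o<e$, then $on\le M-n\le d-\delta$, so $(on,\emptyset)\in\mathcal T$, a contradiction. Thus some $g\in\Gamma_v$ has $\chi(g)$ of order $e$, and then $g$ itself has order $e$. By (a), a conjugate of $g$ has a power generating $U$, so this conjugate centralizes $U$ and generates $K$. Condition \eqref{eq:vy} is preserved when $v$ and $y$ are translated by the same element of $\Gamma$. We may therefore assume that $v$ is an eigenvector of $K$ with a faithful character $\chi$.

Suppose that $y$ has a non-zero component in the $\chi^j$-eigenspace of $K$ acting on the factor $Y_i^*$. Choose $0\le t<M$ with $t\equiv-a(I_i)$ modulo $n$ and $t\equiv-j$ modulo $e$. Then $\tau^K_{\{i\}}(v^{\otimes t}\otimes y)\neq0$. By Lemma~\ref{lemma:nonzero} and \eqref{eq:vy} we cannot have $12\le t\le d-\delta$. Hence $-t$ or $M-t$ lies in $[-11,\Delta]$. This interval contains at most one integer from each residue class modulo $n$, and every non-empty $I\subseteq[l-d]$ can serve as $I_1$. So we have proved:
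\begin{enumerate}
\item[($*$)] For each non-empty $I$, the class $a(I)$ has a unique representative $s(I)\in[-11,\Delta]$. For each choice of $I_1,\dots,I_k$, the group $K$ acts on $y$ through the $i$th factor by the character $\chi^{s(I_i)}$.
\end{enumerate}

\smallskip\noindent{\it Step 3: counting.}
Put $s(\emptyset)=0$ and $s_\nu=s(\{\nu\})$. For disjoint $I$ and $I'$, the integer $s(I)+s(I')-s(I\cup I')$ is divisible by $n$ and smaller than $n$ in absolute value. Hence $s(I)=\sum_{\nu\in I}s_\nu$. In the same way \eqref{eq:start} gives $d+s([l-d])=M$.

Let $n_0$ be the number of $\nu$ with $s_\nu=0$. Put $I^-=\{\nu\mid s_\nu<0\}$ and $t=-s(I^-)$, so that $|I^-|\le t\le11$. Then
\begin{equation}\label{eq:count}
l-M=\sum_\nu(1-s_\nu)\le n_0+2t .
\end{equation}
If a set $I_i$ in Step 2 is a singleton $\{\nu\}$ with $s_\nu=0$, then by ($*$) the tensor $y$ is $K$-fixed in the $i$th factor. In particular the central subgroup $C_z$ acts trivially on the irreducible module $Y_i^*$. If $\Lambda\neq\emptyset$ consists of such indices $i$, then $(0,\Lambda)\in\mathcal T$, and so $\tau^P_\Lambda y=0$.

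Suppose first that $t=0$. By the last observation and Lemma~\ref{lemma:tensor}, there cannot be $\beta(P/U)$ such singletons. So $l-M\le n_0\le\beta(P/U)-1$, as required.

Now let $t\ge1$, and suppose that $n_0\ge11-t+\beta(P/P_0)$. Apply Step 2 to $I_1=I^-$ and $11-t+\beta(P/P_0)$ such singletons; condition (c) allows this many sets. Fewer than $\beta(P/P_0)$ of the modules $Y_i^*$ with $i\ge2$ are trivial on $P_0$. Otherwise, contracting $y$ with a suitable linear form on the other factors would contradict Lemma~\ref{lemma:tensor} for $P/P_0$. So we can choose $12-t$ indices $i\ge2$ for which $Y_i^*$ is non-trivial on $P_0$, and hence has no non-zero $P_0$-fixed vector.

Let $\Lambda$ consist of these indices and $1$. Then $(t,\Lambda)\in\mathcal T$, and $v^{\otimes t}\otimes y$ is fixed by $\tau^K_\Lambda$ according to ($*$). Apply Lemma~\ref{lemma:nonzero}, taking for $L_0$ the product of $Y_1^*$ and the factors outside $\Lambda$, the latter with trivial action. We get $\tau^\Gamma_\Lambda(v^{\otimes t}\otimes y)\ne0$, contrary to \eqref{eq:vy}. Thus $n_0\le10-t+\beta(P/P_0)$. By \eqref{eq:count} and (c),
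\[l-M\le10+t+\beta(P/P_0)\le21+\beta(P/P_0)\le\beta(P/U)-1,\]
which finishes the proof.
\end{proofof}

\section{Projective linear groups}\label{sec:psl}

We apply Theorem~\ref{thm:criterion} in the two cases of Theorem~\ref{thm:sharp}. In case (i) put $q=p$ and $P_0=P$, let $B$ be the upper triangular subgroup, and let $U$ be the upper unitriangular subgroup. In case (ii) put $P_0=SL_2(q)$.

The following facts are standard (see \cite[II.8]{huppert} and \cite[\S38]{dornhoff}). Distinct conjugates of $U$ intersect trivially. A non-trivial irreducible $P_0$-module has dimension at least $(p-1)/2$ in case (i) and at least $q-1$ in case (ii), that is, at least $|P_0|/(q(q+1))$ in both. In case (ii) all cyclic subgroups of order $q+1$ of $P_0$ are conjugate, and the only subgroup strictly between $U$ and $P_0$ is the dihedral group $N_{P_0}(U)$ of order $2(q+1)$. Moreover, $N_P(U)/U$ is cyclic of order $2f$ and acts faithfully on $U$, a generator acting by squaring.

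Condition (a) follows in both cases. In case (ii) note that $q+1\equiv3$ modulo $f$, so $f$ does not divide $|U|$.

\begin{lemma}\label{lemma:theta}
In both cases condition (b) holds with $\theta=(4/q)^{1/4}$.
\end{lemma}

\begin{proof}
Let $U'\neq U$ be a conjugate of $U$, and let $\rho$ be the number of solutions of $u_1u_1'u_2u_2'=1$ with $u_i\in U$, $u_i'\in U'$. We first show that $\rho\le3|U|$.

In case (i) we may take $U'$ lower unitriangular. We have
\[\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b&1\end{pmatrix}\begin{pmatrix}1&c\\0&1\end{pmatrix}=\begin{pmatrix}1+ab&a+c+abc\\b&1+bc\end{pmatrix}.\]
This is lower unitriangular up to sign exactly when $b=a+c=0$, or $a=c=0$, or $a=c$ and $ab=-2$. So $\rho=3p-2$.

In case (ii) there are $|U|$ solutions with $u_1'=1$. If $u'_1\neq1$, then $u_1'$ does not normalize $U$, so $u_1u_1'u_2$ determines $u_1$ and $u_2$. It therefore suffices to show that a double coset of $U$ meets $U'$ in at most two elements. The $\F_q$-span of $U$ in $M_2(\F_q)$ is a field $E$ of order $q^2$, and $M_2(\F_q)=E\oplus E\iota$, where $\iota\in P_0$ is an involution inverting $U$. The projection $\pi$ onto $E\iota$ is a map of $E$-bimodules, so $\det\circ\pi$ is constant on the double cosets of $U$ in $P_0$. The elements of $U'$ have the form $a+b\omega$ with $a,b\in\F_q$ and a fixed $\omega\notin E$. Here $\det\pi(a+b\omega)=b^2\det\pi(\omega)$, and $\det\pi(\omega)\ne0$. Since $q$ is even, the double coset determines $b$. The equation $\det(a+b\omega)=1$ then leaves at most two values of $a$.

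Now let $\epsilon,\epsilon'\in\C P_0$ be the idempotents belonging to characters of $U$ and $U'$. The element $(\epsilon\epsilon'\epsilon)^2$ is positive semidefinite in every representation. Its trace in the regular representation equals that of $\epsilon\epsilon'\epsilon\epsilon'$, so it is at most $|P_0|\rho/|U|^4$. A non-trivial irreducible module occurs in the regular representation at least $|P_0|/(q(q+1))$ times. On such a module, therefore,
\[\|\epsilon\epsilon'\|^4=\|(\epsilon\epsilon'\epsilon)^2\|\le\frac{3q(q+1)}{|U|^3}\le\frac4q .\]
This gives the required bound on inner products. Finally, $|P|\theta^{12}=64|P|/q^3$ is less than $32$ in case (i) and less than $64f$ in case (ii), hence less than $|U|$.
\end{proof}

\begin{proposition}\label{prop:PU}
In case (i) we have $\beta(P/U)=m+1$, where $m=(p-1)/2$.
\end{proposition}

\begin{proof}
Write $B=UT$, where the diagonal subgroup $T$ is cyclic of order $m$. By \eqref{eq:three}, $\beta(P/U)\ge\beta(P/B)+\beta(B/U)-1\ge m+1$.

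Let $s$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in $P$, and put $\sigma=\tau^Us\tau^U$. We have $P=B\cup UsB$. Moreover, as $u$ runs over $U\setminus\{1\}$, the element $sus$ visits each double coset $UhsU$ with $h\in T$ twice. This gives the Hecke algebra relations (cf.\ \cite{yokonuma})
\[(p+1)\tau^P=(\tau^U+p\sigma)\tau^T,\qquad p\sigma^2=\tau^U+(p-1)\tau^T\sigma .\]
Let $Y$ be a $P$-module with $Y^P=0$. On $Y^U$ the operator $\sigma$ sends the $T$-weight $\lambda$ to $\lambda^{-1}$. By the relations, it is the scalar $-1/p$ on the trivial weight space, and $\sigma^2=1/p$ on the other weight spaces.

Suppose that a non-zero $w\in Y_1^U\otimes\dots\otimes Y_{m+1}^U$ is as in Lemma~\ref{lemma:tensor}, with all $Y_i^P=0$. Write $\sigma_i$ for $\sigma$ acting on the $i$th factor. Applying $\tau^U$ in every factor to the equation $\tau^P_\Lambda w=0$, we obtain
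\begin{equation}\label{eq:hecke}
\Big(1+p\prod_{i\in\Lambda}\sigma_i\Big)\tau^T_\Lambda w=0\qquad(\Lambda\ne\emptyset).
\end{equation}
Decompose $w$ into weight components $w_\psi$, where $\psi=(\psi_1,\dots,\psi_{m+1})\in\widehat T^{\,m+1}$. Any $\psi$ with $w_\psi\ne0$ has the following three properties.

(1) No subsequence of length at least $3$ has product $1$. Indeed, the eigenvalues of $\sigma_i$ have absolute value at most $p^{-1/2}$. So for $|\Lambda|\ge3$ the first factor in \eqref{eq:hecke} is invertible.

(2) At most one term is trivial. This follows from \eqref{eq:hecke} with $|\Lambda|=2$, since $1+p\cdot p^{-2}\ne0$.

(3) There is no subsequence $(\lambda,\lambda,\lambda^{-1})$ with $\lambda\ne1$. Indeed, if $\psi_i\psi_j=1$ and $\psi'$ arises from $\psi$ by swapping these two terms, then \eqref{eq:hecke} gives $w_{\psi'}=-p\sigma_i\sigma_jw_\psi$. Suppose $(\psi_1,\psi_2,\psi_3)=(\lambda,\lambda,\lambda^{-1})$, and swap the positions $(2,3)$, $(1,2)$, $(1,3)$ in turn. We return to $\psi$ and find $w_\psi=-p^3\sigma_1^2\sigma_2^2\sigma_3^2w_\psi=-w_\psi$, a contradiction.

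Any $m$ terms of $\psi$ contain a non-empty subsequence with product $1$. If some term is trivial, then by (2) the other $m$ terms contain such a subsequence of length at least $2$, and adding the trivial term contradicts (1). So no term is trivial, and all these subsequences have length $2$. Take one of them, with index set $\{i,j\}$, and another one that avoids $j$. If the two are disjoint, they contradict (1). Otherwise they contradict (3). Hence $w$ does not exist, and $\beta(P/U)\le m+1$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:sharp}}
(i) Since $\beta(P/P_0)=1$ and $m\ge23$, Proposition~\ref{prop:PU} gives condition (c). By Theorem~\ref{thm:criterion}, $\beta(G)=nzp+m$. The group $H$ has the cyclic normal subgroup $C_{nz}\times U$ of order $nzp$, with cyclic quotient of order $m$. Two applications of \eqref{eq:main} give
\[nzp+m=\beta(G)\ge\beta(H)+\beta(G/H)-1\ge\beta(H)+1\ge nzp+m .\]
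So equality holds throughout.

(ii) The normalizer $L=N_P(U)$ has order $2f(q+1)$ and index $q(q-1)/2$. As $|L|<|P:L|-1$, the action on $P/L$ is not doubly transitive. By \eqref{eq:three} and Proposition~\ref{prop:estimates},
\[\beta(P/U)\ge\beta(P/L)+\beta(L/U)-1\ge2f+2 .\]
Since $\beta(P/P_0)=f\ge23$, condition (c) holds. Finally, $H$ is cyclic of order $n|P|$ and $\beta(G/H)=\beta(P/U)$, so the claim is the conclusion of Theorem~\ref{thm:criterion}.
\end{proofof}

\begin{remark}\label{rem:chain}
In case (ii), a subgroup of $P$ containing $U$ either lies in $L$ or is one of $P_0$, $P$. Apply Theorem~\ref{thm:old} along a chain from $H$ to $G$, that is, to the preimages of a chain from $U$ to $P$. If the last member of the latter chain inside $L$ has order $j|U|$, the steps up to it contribute at most $j-1\le2f-1$. The next step is not normal and contributes $1$. A further step is possible only if the chain passes through $P_0$. In that case $j\le2$ and this step contributes $f-1$. So the total is at most $2f$.
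\end{remark}

\begin{remark}
The idea in Lemma~\ref{lemma:theta} of bounding a norm by a trace, using the large degrees of the irreducible representations, is due to Sarnak and Xue \cite{SX}. We have not tried to optimize the thresholds $47$ and $23$.
\end{remark}

\section{The $k$th Noether number}\label{sec:kth}

Let $\F$ be again any field in which $|G|$ is invertible. The {\it $k$th Noether number} $\beta_k(G)$, introduced in \cite{CzD:1}, is the supremum over $W$ of the top degree of $S(W)^G/(S(W)^G_+)^{k+1}$. For a coset space we define
\[\beta_k(G/H)=1+\sup_W\td\Big(S(W)\big/\big((S(W)^G_+)^kS(W)+I_H(W)\big)\Big).\]
For normal $H$ this is the $k$th Noether number of the factor group, by \cite[Lemma 3.1 and Corollary 3.2]{CzD:3}. The next theorem contains the two inequalities between $k$th Noether numbers proved in \cite[Section 4]{CzD:4}.

\begin{theorem}
For $K\le H\le G$ and positive integers $r,s$ we have
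\[\beta_{r+s-1}(G/K)\ge\beta_r(G/H)+\beta_s(H/K)-1 .\]
In particular, $\beta_k(G)\ge\beta_k(H)+\beta(G/H)-1$. Hence assertions (i) and (ii) of Theorem~\ref{thm:main} hold with $\beta_k$ in place of $\beta$.
\end{theorem}

\begin{proof}
In the notation of Section~\ref{sec:coset}, Lemma~\ref{lemma:phi} gives
\[\varphi\big((S(W)^G_+)^{r+s-1}S(W)+I_K(W)\big)\subseteq(\mathfrak a'+\mathfrak a)^{r+s-1}\subseteq(\mathfrak a')^r+\mathfrak a^s .\]
The quotient of $A'\otimes A$ by the last ideal is the tensor product of the algebras that occur for $V'$ in the definition of $\beta_r(G/H)$ and for $V$ in that of $\beta_s(H/K)$. Comparing top degrees and taking suprema over $V'$ and $V$ proves the inequality. The special case is $K=1$, $r=1$, $s=k$.
\end{proof}

\end{document}
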